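\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\mathrm{\arabic*})$,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}^M}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hN}{h_{0,\mathrm{Nis}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\d}{\mathrm{d}}
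\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title[Toric modulus pairs and Witt vectors]{Reciprocity sheaves of toric modulus pairs and tensor products of Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the universal reciprocity sheaf, and hence the Chow group of zero-cycles with modulus over every field, of a complete toric variety with an effective Cartier divisor whose support is the toric boundary. It is a direct sum of Milnor $K$-sheaves and explicit quotients of big de Rham--Witt sheaves, indexed by the primitive lattice points of the polytope of the divisor. There is no restriction on the characteristic or the multiplicities. As applications, we compute all tensor products of the cube-invariant objects for big Witt vectors and the multiplicative group, and we obtain the big de Rham--Witt sheaves as Hochschild homology.
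\end{abstract}

\maketitle

\section{Introduction}

Among homotopy invariant sheaves with transfers, the universal sheaf generated by a split torus $T$ of dimension $d$ is $\bigoplus_q(\cK_q)^{\oplus\binom dq}$. Among reciprocity sheaves \cite{KSY16,KSY22}, the universal object $\hN(X,D)$ depends on a compactification $X$ of $T$ and a divisor $D$ at infinity. Its value on a field $F$ is the Chow group with modulus $\CH_0(X_F|D_F)$ of Kerz and Saito \cite{KS16}. When $X$ is a product of projective lines, it contains the tensor products of the cube-invariant objects
\[
 \Gm^\#=h_0^{\overline\square}(\bP^1,0+\infty)^0,\qquad
 \W^\#_{m-1}=h_0^{\overline\square}(\bP^1,m\infty)^0,\qquad \Ga^\#=\W_1^\#,
\]
whose associated sheaves are $\Gm$, the big Witt vectors $\W_{m-1}$, and $\Ga$.

R\"ulling, Sugiyama and Yamazaki \cite{RSY22} computed the sheaves associated with $\Ga^\#\otimes\Ga^\#$ and with $\Ga^\#\otimes(\Gm^\#)^{\otimes s}$, outside some small characteristics. Hiranouchi and Sugiyama \cite{HS26} treated all products $(\Ga^\#)^{\otimes r}\otimes(\Gm^\#)^{\otimes s}$ in characteristic $\neq2$ and found sums of sheaves of K\"ahler differentials. For a single Witt vector factor, Koizumi and Miyazaki \cite{KM24} obtained the de Rham--Witt sheaves in characteristic $p\geq3$, using divisors with rational coefficients; this parallels R\"ulling's theorem on additive Chow groups \cite{Rul07}. In this paper we compute $\hN(X,D)$ for every toric compactification of $T$, with any multiplicities and in any characteristic.

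Let $k$ be a perfect field of characteristic $p\geq0$ with prime field $\kappa$. Let $M$ and $N$ be the lattices of characters and cocharacters of $T$. Let $X$ be a complete toric variety with open orbit $T$, and let $D$ be an effective Cartier divisor with support $X\smallsetminus T$. For $\rho\in N$, write $\varphi(\rho)$ for the multiplicity at $\lambda=\infty$ of the pullback of $D$ along $\lambda\mapsto\lambda^\rho$. The polytope of $D$ is
\[
 P=\{w\in M\otimes\mathbb R\mid \pair w\rho\leq\varphi(\rho)\text{ for all }\rho\in N\}.
\]
To a primitive vector $\nu\in M\cap P$ we attach the following data.
\begin{itemize}
\item $\ell=\ell(\nu)$ is the largest integer with $\ell\nu\in P$.
\item $N_\nu\subset N\otimes\kappa$ is the span of those $\rho\in N$ with $\pair{\ell\nu}\rho=\varphi(\rho)$.
\item $\eps=0$ if $\nu$ vanishes on $N_\nu$, and $\eps=1$ otherwise.
\item $b=d-1-\dim N_\nu+\eps$.
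\end{itemize}
With $[n]=\{1,\dots,n\}$ and $V_\ell$ the Verschiebung, put
\begin{equation}\label{eq:Wnu}
 \cW_\nu=\bigoplus_{S\subset[b]}\W_\ell\Omega^{|S|}/\eps V_\ell\Omega^{|S|}
 \ \oplus\bigoplus_{S\subset[d-1],\ S\not\subset[b]}\W_{\ell-1}\Omega^{|S|}.
\end{equation}

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
There is an isomorphism of reciprocity sheaves
\[
 \hN(X,D)\simeq\bigoplus_{S\subset[d]}\cK_{|S|}\ \oplus\bigoplus_{\nu\in P\ \mathrm{primitive}}\cW_\nu .
\]
The same formula computes $\CH_0(X_F|D_F)$ for every field $F$.
\end{thm}

The isomorphism is given by Milnor symbols of characters and by the forms $[x^\nu]\dlog x^{\mu_1}\cdots\dlog x^{\mu_q}$. It yields a Fourier expansion for the sections on $T$ of an arbitrary reciprocity sheaf (Corollary~\ref{cor:fourier}). Over $\mathbb F_q$, it shows that the degree zero part of $\CH_0(X|D)$ has order $(q-1)^d\prod_\nu q^{\ell-\eps}$.

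For the tensor products, fix $r\geq1$, $s\geq0$ and $m_1,\dots,m_r\geq2$. For a primitive $\nu\in\Z^r$ with $1\leq\nu_i\leq m_i$, put
\[
 \ell=\min_i\lfloor m_i/\nu_i\rfloor,\qquad I=\{i\mid\ell\nu_i=m_i\}.
\]
Let $\eps=1$ if $\nu_i\neq0$ in $k$ for some $i\in I$, and $\eps=0$ otherwise. Put $b=r-1-|I|+\eps$.

\begin{thm}[Theorem~\ref{thm:tensor}]\label{thm:B}
The sheaf $\hN(\W^\#_{m_1-1}\otimes\cdots\otimes\W^\#_{m_r-1}\otimes(\Gm^\#)^{\otimes s})$ is isomorphic to
\begin{equation}\label{eq:tensor}
 \bigoplus_\nu\bigoplus_{q=0}^{r-1}
 \bigl(\W_\ell\Omega^{s+q}/\eps V_\ell\Omega^{s+q}\bigr)^{\oplus\binom bq}
 \oplus\bigl(\W_{\ell-1}\Omega^{s+q}\bigr)^{\oplus\left(\binom{r-1}q-\binom bq\right)}.
\end{equation}
If all $m_i$ are nonzero in $k$, this equals
$\bigoplus_\nu\bigoplus_q(\W_{\ell'}\Omega^{s+q})^{\oplus\binom{r-1}q}$, where $\ell'=\min_i\lfloor(m_i-1)/\nu_i\rfloor$.
\end{thm}

If all $m_i=2$ and $p\neq2$, only $\nu=(1,\dots,1)$ contributes, and we recover \cite[Theorem~1.1]{HS26}. That formula is false in characteristic two. For example,
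\[
 \hN(\Ga^\#\otimes\Ga^\#)\simeq\Ga^{\oplus3}\oplus\Omega^1,\qquad
 [x,y]\mapsto(xy,\ x^2y,\ xy^2,\ x\,\d y)\qquad(p=2).
\]
The extra summands disappear in Hochschild homology, and \cite[Theorem~1.2]{HS26} has the following generalization.

\begin{thm}[Theorem~\ref{thm:HH}]\label{thm:C}
In every characteristic, for $m\geq2$ and $n\geq0$,
\[
 \hN\bigl(\mathrm{HH}_n(\W^\#_{m-1})\bigr)\simeq\W_{m-1}\Omega^n .
\]
\end{thm}

Our proof does not use a presentation of differential forms by symbols. We write a zero-cycle as a combination of its averages over finite subgroups of $T$. Each average comes from an isogenous torus on which, by Minkowski's theorem, the modulus is wild in only one direction. This is an adaptation of the induction method of Farrell and Hsiang \cite{FH78}. The shape of Theorem~\ref{thm:A} has a precedent in Davis's decomposition of $K_*(R[\Z^d])$ into Nil groups indexed by rays \cite{Dav08}. Witt vectors in several variables also occur in \cite{AGHL14} for truncated polynomial algebras, and in \cite{Rus15} for the abelian fundamental group of affine space over a finite field.

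We compute only the zeroth homology. Nothing is claimed about derived tensor products or about moduli that are not invariant under the torus.

\subsection*{Notation}
A function field is a finitely generated extension of $k$. We put $\Z_{(0)}=\mathbb Q$. The sheaf $\W_\ell\Omega^q$ is the absolute big de Rham--Witt sheaf for the truncation set $[\ell]$, so $\W_0\Omega^q=0$ and $\W_1\Omega^q=\Omega^q$. Norms in Milnor $K$-theory are denoted by $\Nm$. Residues are normalized by $\partial\{\pi,u_1,\dots,u_q\}=\{\bar u_1,\dots,\bar u_q\}$. We often write $\{f,g\}$ for $\{f,g_1,\dots,g_q\}$.

\section{Preliminaries}

\subsection{Reciprocity sheaves}
Our conventions on modulus presheaves are those of \cite{RSY22} and \cite[Section~2]{HS26}. We use four facts.
\begin{enumerate}[label=(F\arabic*)]
\item For a proper modulus pair $(X,D)$, the sheaf $\hN(X,D)$ has value $\CH_0(X_F|D_F)$ on a function field $F$. A section of a reciprocity sheaf $\cF$ on $X\smallsetminus|D|$ defines a morphism $\hN(X,D)\to\cF$ if and only if the induced maps on zero-cycles factor through these groups \cite{KSY22,RSY22}.
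\item Reciprocity sheaves form an abelian category, with kernels and cokernels computed as Nisnevich sheaves. For $Y$ smooth and connected, $\cF(Y)\to\cF(k(Y))$ is injective \cite{KSY16,Sai20}.
\item Let $C$ be a regular proper curve over a function field $F$. There are bilinear local symbols $(\ ,\ )_y\colon\cF(F(C))\times F(C)^\times\to\cF(F)$, whose sum over all closed points $y$ is zero. If $\alpha$ is regular at $y$, then $(\alpha,f)_y=v_y(f)\Tr\alpha(y)$. If $\alpha$ has a modulus with multiplicity $j\geq1$ at $y$ and $v_y(f-1)\geq j$, then $(\alpha,f)_y=0$. See \cite[Section~5]{KSY16} and \cite[Section~4]{RS23}.
\item Symbols of the coordinates give $\hN((\bP^1,0+\infty)^{\otimes r})\simeq\bigoplus_{S\subset[r]}\cK_{|S|}$ \cite[Proposition~5.6]{RSY22}.
\end{enumerate}
By (F2), $\cF(F)$ injects into $\cF(F(u))$ for a variable $u$. Hence the vanishing of a section or a morphism, and the bijectivity of a morphism, can be checked on infinite function fields. \emph{In all proofs, $F$ is an infinite function field.}

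\subsection{Toric modulus pairs}
Let $(X,D)$ and $\varphi$ be as in the introduction. The function $\varphi$ is piecewise linear and is positive away from $0$. Write $x^w$ for the character $w\in M$.

Let $C$ be a regular proper integral curve over $F$, and let $\gamma\colon C\dashrightarrow T_F$ be a rational map. For a closed point $y$, define $\rho_y\in N$ by
\[
 \pair w{\rho_y}=-v_y(\gamma^*x^w).
\]
Then $\gamma^*D$ has multiplicity $\varphi(\rho_y)$ at $y$. So the kernel of $Z_0(T_F)\to\CH_0(X_F|D_F)$ is generated by the cycles $\gamma_*\dv(f)$ such that
\begin{equation}\label{eq:rel}
 v_y(f-1)\geq\varphi(\rho_y)\quad\text{whenever }\rho_y\neq0 .
\end{equation}
We call the elements of this kernel \emph{$\varphi$-relations}.

Let $*$ be the product on $Z_0(T_F)$ induced by the group law. Relations are preserved by base change, by translation, and by push-forward along finite field extensions. Therefore they form an ideal for $*$.

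\subsection{De Rham--Witt forms and Milnor $K$-groups}
For a discretely valued field $L$ and $j\geq1$, let $U^j\subset K^M_{q+1}(L)$ be generated by the symbols with an entry in $1+\fm^j$. The Steinberg relation for $a(1-a')/(1-aa')$ gives
\begin{equation}\label{eq:st}
 \{1-a,1-a'\}=\Bigl\{1-aa',\ -a\,\frac{1-a'}{1-a}\Bigr\}.
\end{equation}
In particular $\{1+\fm^i,1+\fm^j\}\subset U^{i+j}$.

Unless stated otherwise, $F(t)$ carries the valuation at $t=0$. Let $K$ be its henselization and $A$ the valuation ring of $K$. By approximation, $F(t)$ and $K$ have the same groups $K^M_{q+1}/U^j$. Let $\widetilde V_j$ be the subgroup generated by $U^{j+1}$ and the symbols $\{1-ct^j,u_1,\dots,u_q\}$ with $c\in F$ and $u_i\in F^\times$.

\begin{thm}[{\cite[Theorem~4.8]{RS18}}]\label{thm:RS}
There are natural isomorphisms
\[
 \W_\ell\Omega^q_F\simeq U^1K^M_{q+1}(F(t))/U^{\ell+1},\qquad
 V_j[c]\dlog u_1\cdots\dlog u_q\mapsto\{1-ct^j,u_1,\dots,u_q\}.
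\]
Up to sign, $\d$ corresponds to multiplication by $\{t\}$.
\end{thm}

We identify the two sides. They are $\Z_{(p)}$-modules, so multiplication by $\{-1\}$ is zero on them. The group $U^j/U^{j+1}$ is a $\kappa$-vector space. It is generated by $\widetilde V_j$ and $\{t\}\cdot\widetilde V_j$, the latter taken in one degree lower. The subgroup $V_\ell\Omega^q_F$ corresponds to $\widetilde V_\ell/U^{\ell+1}$.

The sheaves $\W_\ell\Omega^q$ are reciprocity sheaves, and restriction, $V_\ell$, $\d$ and $\dlog$ commute with transfers; see \cite[Appendices A and B]{KSY16} and \cite[Section~11]{BRS22}. Under Theorem~\ref{thm:RS}, $\Tr_{E/F}$ becomes $\Nm_{E(t)/F(t)}$. We check this in Appendix~\ref{app}.

\subsection{Auxiliary lemmas}
The first lemma refines familiar estimates for norms; compare \cite{Kat83}.

\begin{lem}\label{lem:norm}
Let $L/K$ be a finite extension with valuation ring $B$, residue field $E$ and ramification index $e$. Let $j\geq1$.
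\begin{enumerate}
\item For $a\in B$ and $u_1,\dots,u_q\in B^\times$,
\[
 \Nm_{L/K}\{1-t^ja,u\}\equiv e\Nm_{E(t)/F(t)}\{1-t^j\bar a,\bar u\}\pmod{U^{j+1}},
\]
and $\Nm_{E(t)/F(t)}\{1-t^j\bar a,\bar u\}\in\widetilde V_j$.
\item $\Nm_{L/K}(U^{je+1})\subset U^{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $R=A[t']_{(t,t')}$. Since $A$ is excellent, $B$ is finite and flat over $A$. Let $\Psi\in\cK_{q+1}(R)$ be the transfer of $\{1-t'a,u\}$ from $B\otimes_AR$. By functoriality of finite correspondences, the restrictions of $\Psi$ to $t'=0$, to $t=0$ and to $t'=t^j$ are respectively
\[
 0,\qquad e\Nm_{E(t')/F(t')}\{1-t'\bar a,\bar u\},\qquad\Nm_{L/K}\{1-t^ja,u\}.
\]

The group $\cK_{q+1}(R)$ is generated by symbols of units \cite[Proposition~10 and Theorem~13]{Ker10}. Every unit of $R$ is a product of elements of
\[
 F^\times,\qquad 1+tA,\qquad Q:=1+t'F[t']_{(t')},\qquad 1+tt'R .
\]
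Hence $\Psi=\Psi_1+\Psi_2+\Psi_3$, where
\begin{itemize}
\item the symbols in $\Psi_1$ have all entries in $A^\times$;
\item those in $\Psi_2$ have all entries in $F^\times\cup Q$, and at least one in $Q$;
\item those in $\Psi_3$ have an entry in $1+tt'R$, or one entry in $Q$ and another in $1+tA$.
\end{itemize}
Restricting to $t'=0$ gives $\Psi_1=0$. The restriction of $\Psi$ to $t=0$ is then $\Psi_2$. After the substitution $t'=t^j$, \eqref{eq:st} shows that $\Psi_3\in U^{j+1}$ and $\Psi_2\in\widetilde V_j$. This proves the congruence. The case $L=E\otimes_FK$ gives the last assertion.

(2) Let $\pi$ be a uniformizer of $L$. The group $U^{je+1}$ is generated by symbols $\{1-t^j\pi a,u\}$ and $\{1-t^j\pi a,-\pi,u'\}$, where $a\in B$ and $u,u'$ are tuples of units. The first kind has norm in $U^{j+1}$ by (1). By \eqref{eq:st}, a symbol of the second kind differs from $-\{1-t^ja,1-\pi,u'\}$ by one of the first kind. Since $1-\pi$ has residue $1$, part (1) applies again.
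\end{proof}

\begin{lem}\label{lem:recip}
Let $C/F$ be a regular proper integral curve and $f,a,g_1,\dots,g_q\in F(C)^\times$. Let $Y$ be a finite set of closed points containing the zeros and poles of $a$ and the $g_i$. Suppose that $f(y)=1$ or $a(y)=0$ at each $y\in Y$. Then
\[
 \sum_{z\notin Y}v_z(f)\Nm_{F(z)(t)/F(t)}\{1-ta(z),g(z)\}=\Nm_{F(C)/F(t)}\{f,g\},
\]
where $F(t)\subset F(C)$ by $t=1/a$. If $a$ is constant, the right side is to be read as $0$.
\end{lem}

\begin{proof}
Apply the reciprocity law for Milnor $K$-groups \cite[Section~2]{Ros96} to $\{f,1-ta,g\}$ on $C_{F(t)}$. The points of $Y$ contribute nothing, because one entry takes the value $1$ there. The other points defined by closed points of $C$ give the left side. If $a$ is not constant, there is one further contribution. It comes from the simple zero of $1-ta$, which has residue field $F(C)$, and the residue there is $-\{f,g\}$.
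\end{proof}

Over $K$, the norm on the right is the sum of the local norms at the poles of $a$. The ramification indices are the pole orders.

\begin{lem}\label{lem:two}
Let $j\geq1$. Suppose that $\xi\in K^M_{q+1}(F(t))$ lies in $U^j$ both at $0$ and at $\infty$. Then $\xi$ lies in the subgroup $U$ generated by the symbols with an entry congruent to $1$ modulo $j(0+\infty)$.
\end{lem}

\begin{proof}
Write each $g\in F(t)^\times$ as $g'g''$, with $g'\in1+\fm_\infty^j$ and $g''\in1+\fm_0^j$.

We claim that $\{g',h''\}\in U$. Without changing this symbol modulo $U$, we may make $a=1-g'$ as small as we like at $\infty$, and $a'=1-h''$ as small as we like at $0$, keeping $v_0(a)$ and $v_\infty(a')$ fixed. Then \eqref{eq:st} proves the claim.

Next, $\sigma_0\{g_0,\dots,g_q\}=\{g_0',\dots,g_q'\}$ defines a homomorphism $K^M_{q+1}/U_0^j\to K^M_{q+1}/U$. To check the Steinberg relation, choose $g'$ so close to $g$ at $0$ that we may take $(1-g')'$ for $(1-g)'$. The claim then gives $\{g',(1-g)'\}\equiv\{g',1-g'\}=0$.

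Define $\sigma_\infty$ in the same way. By the claim, $\xi\equiv\sigma_0\xi+\sigma_\infty\xi=0$ modulo $U$.
\end{proof}

\section{Main Result}

\subsection{Construction of the morphism}
Fix a basis $w_1,\dots,w_d$ of $M$. The symbols $\{x^{w_i}\}_{i\in S}$ define
\[
 \tau\colon Z_0(T_F)\to\bigoplus_{S\subset[d]}K^M_{|S|}(F).
\]
By (F4), $\tau$ is surjective. By the reciprocity law, it kills $\gamma_*\dv(f)$ as soon as $f(y)=1$ whenever $\rho_y\neq0$. Its kernel does not depend on the basis, since $\{x,x\}=\{-1,x\}$.

Let $\nu\in M$ be primitive. Choose $\mu_1,\dots,\mu_{d-1}\in M$ such that $\nu,\mu_1,\dots,\mu_{d-1}$ is a basis of $M\otimes\kappa$, hence of $M\otimes\Z_{(p)}$. For $m\geq1$, put $\cE_m=\bigoplus_{S\subset[d-1]}\W_m\Omega^{|S|}$. The sections $[x^\nu]\prod_{i\in S}\dlog x^{\mu_i}$ define
\[
 \theta_\nu=(\theta_{\nu,S})_S\colon Z_0(T_F)\to\cE_m(F).
\]
On a closed point $z$,
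\[
 \theta_{\nu,S}(z)=\Nm_{F(z)(t)/F(t)}\{1-tz^\nu,(z^{\mu_i})_{i\in S}\}.
\]
We call $m$ the \emph{level}. Multiplying one of these sections by $\dlog x^\nu$ amounts to applying $\d$. So if $\theta_\nu(z)=0$, then $z$ is killed by $[x^\nu]$ times any product of logarithmic differentials of characters. In particular, the kernel of $\theta_\nu$ does not depend on the $\mu_i$.

For $\nu\in P$, we choose the $\mu_i$ so that $\mu_1,\dots,\mu_b$ vanish on $N_\nu$. In terms of the dual basis $\nu^*,\mu_1^*,\dots,\mu_{d-1}^*$ of $N\otimes\kappa$, the definition of $b$ then gives
\begin{equation}\label{eq:adapted}
 N_\nu=\operatorname{span}(\eps\nu^*,\mu^*_{b+1},\dots,\mu^*_{d-1}).
\end{equation}
For $m\geq\ell$, the sheaf $\cW_\nu$ is a quotient of $\cE_m$. For primitive $\nu\notin P$, we put $\ell(\nu)=0$ and $\cW_\nu=0$.

\begin{prop}\label{prop:modulus}
The map $\theta_\nu\colon Z_0(T_F)\to\cW_\nu(F)$ kills all $\varphi$-relations.
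\end{prop}

\begin{proof}
Let $(C,\gamma,f)$ satisfy \eqref{eq:rel}. Apply Lemma~\ref{lem:recip} with $a=\gamma^*x^\nu$ and $g_i=\gamma^*x^{\mu_i}$ for $i\in S$. It suffices to study the local norm of $\{f,g\}$ at a pole $y$ of $a$. The ramification index there is $e=\pair\nu{\rho_y}$, and
\[
 v_y(f-1)\geq\varphi(\rho_y)\geq\ell e .
\]
By Lemma~\ref{lem:norm}(2), the local norm vanishes in $\W_{\ell-1}\Omega^{|S|}_F$. If $\varphi(\rho_y)>\ell e$, it vanishes in $\W_\ell\Omega^{|S|}_F$.

It remains to treat the case where $S\subset[b]$ and $\varphi(\rho_y)=\ell e$. The image of $\rho_y$ lies in $N_\nu$, so each $v_y(g_i)$ is zero in $\kappa$. If $p>0$, then $pU^{\ell e}\subset U^{\ell e+1}$. So in every characteristic we may replace the $g_i$ by units, modulo $U^{\ell e+1}$. By Lemma~\ref{lem:norm}, the local norm then lies in $eV_\ell\Omega^{|S|}_F$. Finally, $e=0$ in $\kappa$ if $\eps=0$.
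\end{proof}

By (F1), we obtain a morphism
\[
 \Theta=(\tau,(\theta_\nu)_\nu)\colon\hN(X,D)\to\bigoplus_{S\subset[d]}\cK_{|S|}\oplus\bigoplus_\nu\cW_\nu .
\]

\subsection{Cycles with prescribed invariants}
For a finite \'etale subgroup $H\subset T$, let $[H]$ denote the associated zero-cycle.

\begin{lem}\label{lem:avg}
Let $n>m$ be a prime different from $p$, and let $H\subset T[n]$ be a subgroup. At level $m$,
\[
 \theta_\nu([H]*z)=\begin{cases}|H|\,\theta_\nu(z)&\text{if $x^\nu$ is trivial on $H$},\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Since $\W_m\Omega^q$ is an \'etale sheaf, we may assume that $F$ contains the $n$-th roots of unity $\zeta$. Now $\dlog\zeta=0$, and $\sum_\zeta[\zeta]=V_n(1)=0$ in $\W_m(F)$.
\end{proof}

Fix a finite set $\cV$ of primitive vectors and a level $m$. For $\nu\in\cV$, call a cycle \emph{$\nu$-pure} if it is killed by $\tau$ and by $\theta_{\nu'}$ for all $\nu'\in\cV\smallsetminus\{\nu\}$.

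\begin{prop}\label{prop:pure}
Let $\nu\in\cV$ and $m\geq\ell(\nu)$.
\begin{enumerate}
\item Every element of $\cE_m(F)$ is $\theta_\nu(z)$ for a $\nu$-pure cycle $z$.
\item Every element of the kernel of $\cE_m(F)\to\cW_\nu(F)$ is $\theta_\nu(z)$ for a $\nu$-pure $\varphi$-relation $z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the cycles.}
Take $j\in[m]$, $c\in F$, $u\in T(F)$, and $\rho\in N$ with $e=\pair\nu\rho>0$. Put
\[
 \gamma(\lambda)=\lambda^\rho u,\qquad t=\gamma^*x^{-\nu}.
\]
Choose $f\in F(\lambda)^\times$ congruent to $1-ct^j$ modulo $\fm_\infty^{je+1}$, and congruent to $1$ to sufficiently high order at $\lambda=0$. Let $z=\gamma_*\dv(f)$. This is a $\varphi$-relation if $\varphi(\rho)\leq je$. We have $\tau(z)=0$. By Lemmas~\ref{lem:recip} and~\ref{lem:norm}(2), we also have $\theta_{-\nu}(z)=0$.

Let $n>m$ be a prime different from $p$, so large that $\Z\nu+nM$ contains no element of $\cV\smallsetminus\{\pm\nu\}$. Let $H$ be the kernel of $x^\nu$ on $T[n]$. The cycle $[H]*z$ is a sum of divisors of functions equal to $1$ on the boundary, so it is killed by $\tau$. By Lemma~\ref{lem:avg}, it is $\nu$-pure and has invariant $n^{d-1}\theta_\nu(z)$. Combining two such primes, we get a $\nu$-pure cycle with invariant $\theta_\nu(z)$. It is a $\varphi$-relation if $z$ is one.

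\emph{Step 2: their leading terms.}
Write $u_0=u^\nu$, $u_i=u^{\mu_i}$ and $\rho_i=\pair{\mu_i}\rho$. Then
\[
 \gamma^*x^{\mu_i}=\lambda^{\rho_i}u_i,\qquad\Nm_{F(\lambda)/F(t)}(\lambda)=\pm(tu_0)^{-1}.
\]
Lemmas~\ref{lem:recip} and~\ref{lem:norm}(2) and the projection formula give
\begin{equation}\label{eq:lead}
 \theta_{\nu,S}(z)\equiv e\{1-ct^j,u_S\}+\sum_{i\in S}\pm\rho_i\{1-ct^j,tu_0,u_{S\smallsetminus i}\}\pmod{U^{j+1}}.
\end{equation}
The signs depend only on $i$ and $S$. The right side is additive in $\rho$ and in $c$. So the group generated by these leading terms, as $\rho$ runs through a given set, contains the right side of \eqref{eq:lead} for every $\rho$ in the $\kappa$-span of that set. In characteristic zero this uses division of $c$ by integers.

The $u_i$ can be arbitrary $h$-th powers, where $h$ is the index of $\Z\nu+\sum\Z\mu_i$ in $M$. This index is invertible in $\kappa$. For $S_0\subset[d-1]$, set $u_i=1$ for $i\in[d-1]\smallsetminus S_0$. Then only components $S\subset S_0$ occur, and induction on $|S_0|$ shows the following.
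\begin{itemize}
\item The vector $\rho=\nu^*$ produces $\widetilde V_j/U^{j+1}$ in each component $S_0$.
\item The vector $\rho=\mu_i^*$ produces all of $U^j/U^{j+1}$ in each component $S_0\ni i$.
\end{itemize}
In the component $S_0=\varnothing$, we have $\widetilde V_j=U^j$. Thus a set of vectors $\rho$ spanning $N\otimes\kappa$ produces every leading term.

\emph{Step 3: conclusion.}
The vectors $\rho$ with $e>0$ span $N$. So (1) follows by descending induction on $j$.

For (2), we may use only those $\rho$ with $\varphi(\rho)\leq je$. If $j>\ell$, then $j\nu\notin P$, so these include the lattice points of a nonempty open cone and span $N$. If $j=\ell\geq1$, they span $N_\nu$. By \eqref{eq:adapted}, they then produce $\eps V_\ell\Omega_F^{|S|}$ for $S\subset[b]$, and $U^\ell/U^{\ell+1}$ for the other $S$. Together these give the kernel in question.
\end{proof}

\subsection{Moduli with one wild direction}
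In this subsection $T=\Gm\times\Gm^r$, and $\nu_0$ is the first coordinate character. We consider
\[
 \varphi_m(a_0,\dots,a_r)=m|a_0|+|a_1|+\dots+|a_r|,
\]
which corresponds to the pair $(\bP^1,m(0+\infty))\otimes(\bP^1,0+\infty)^{\otimes r}$. Let $\cF$ be the sheaf $\hN$ of this pair.

Fix $S\subset[r]$ and put $q=|S|$. Let $E$ be a function field and $x\in E^\times$. By (F4), the inclusion $\{x\}\times\Gm^r\subset T_E$ induces a homomorphism
\[
 K^M_q(E)\to\cF(E),\qquad\beta\mapsto x\cdot\beta,
\]
which is compatible with norms. The element $x\cdot\{g_1,\dots,g_q\}$ is an alternating sum of points of $T(E)$. These have first coordinate $x$, and their other coordinates are $g_i$ or $1$.

Take $E=F(t)$ and $x=1/t$. At any point $y\in\bP^1_F$, an element $\beta\in K_q^M(F(t))$ is a sum of symbols in which at most one entry is a uniformizer and the others are units. Hence (F3) gives
\begin{equation}\label{eq:cond}
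 (x\cdot\beta,f)_y=0\quad\text{if }v_y(f-1)\geq
 \begin{cases}1,&y\in\Gm,\\ m+1,&y=0,\infty.\end{cases}
\end{equation}
The next lemma passes from Weil relations with modulus to relations of Somekawa type. For homotopy invariant sheaves, this passage is due to Kahn and Yamazaki \cite{KY13}.

\begin{lem}\label{lem:tame}
For $y\in\Gm$, $\beta\in K_q^M(F(t))$ and $f\in F(t)^\times$,
\[
 (x\cdot\beta,f)_y=\Tr_{F(y)/F}\bigl(x(y)\cdot\partial_y\{f,\beta\}\bigr).
\]
\end{lem}

\begin{proof}
If $\beta$ is a symbol of units at $y$, this is (F3). So let $\beta=\{g,u\}$, where $u$ is a fixed tuple of units at $y$. Write $\delta(g,f)$ for the difference of the two sides. It is bilinear and vanishes when $g$ is a unit at $y$. Hence $\delta(g,f)=v_y(g)\delta(\pi,f)$ for a uniformizer $\pi$. By \eqref{eq:cond}, $\delta(\pi,\cdot)$ is trivial on $1+\fm_y$.

Let $Y$ consist of $0$, $\infty$ and the zeros and poles of the entries of $u$. Let $c$ be a unit at $y$ and let $j$ be large. By Riemann--Roch, there is a function $g$ such that
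\begin{itemize}
\item its only pole is $y$;
\item it vanishes to order at least $m+1$ on $Y$;
\item $1-g\in c\pi^{-j}(1+\fm_y)$.
\end{itemize}
Consider the local symbols of $(x\cdot\{g,u\},1-g)$ away from $y$. At the zeros of $g$, which include $Y$, they vanish by \eqref{eq:cond}. Elsewhere the section is regular, and it takes the value $0$ at the zeros of $1-g$. So all these local symbols vanish, and by reciprocity so does the one at $y$.

Since $\{1-g,g\}=0$, we get $\delta(g,1-g)=0$. That is, $j\,\delta(\pi,c\pi^{-j})=0$ for all $c$ and all large $j$. Taking $c=1$ and two consecutive values of $j$ gives $\delta(\pi,\pi)=0$. The same argument then gives $\delta(\pi,c)=0$.
\end{proof}

\begin{prop}\label{prop:one}
Suppose that $\tau(z)=0$ and that $\theta_{\nu_0}(z)=\theta_{-\nu_0}(z)=0$ at level $m$. Then $z$ is a $\varphi_m$-relation.
\end{prop}

\begin{proof}
Group the points of $z$ by their first coordinate. By (F4), the class of $z$ in $\cF(F)$ is
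\[
 \sum_S\sum_y\Tr_{F(y)/F}\bigl(x(y)\cdot\beta_{y,S}\bigr).
\]
Here $y$ runs over the closed points of $\Gm$, and $\beta_{y,S}\in K^M_{|S|}(F(y))$ is the $S$-component of the part of $z$ over $y$. Fix $S$, write $\beta_y=\beta_{y,S}$, and put
\[
 \xi=\sum_y\Nm_{F(y)(t)/F(t)}\{1-t\,x(y),\beta_y\}.
\]
Then $\partial_y\xi=\beta_y$ for all $y\in\Gm$. At $0$ we have $\xi\in U^{m+1}$, because $\xi$ represents $\theta_{\nu_0,S}(z)$. Moreover,
\[
 \xi=\{-t\}\sum_y\Nm\beta_y+\sum_y\Nm\{x(y),\beta_y\}+\sum_y\Nm\{1-t^{-1}x(y)^{-1},\beta_y\}.
\]
The first two sums vanish since $\tau(z)=0$. The third represents $\theta_{-\nu_0,S}(z)$ in the variable $t^{-1}$. So $\xi\in U^{m+1}$ at $\infty$ as well.

By Lemma~\ref{lem:two}, $\xi$ is a sum of symbols $\{f,\beta\}$ with $f\equiv1$ modulo $(m+1)(0+\infty)$. Apply reciprocity to each pair $(x\cdot\beta,f)$. By \eqref{eq:cond} and Lemma~\ref{lem:tame}, we obtain $\sum_y\Tr(x(y)\cdot\partial_y\xi)=0$.
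\end{proof}

\subsection{Induction over isogenies}
We return to an arbitrary toric pair.

\begin{prop}\label{prop:complete}
There are a finite set $\cV$ of primitive vectors and a level $m$ with the following property. If $\tau(z)=0$ and $\theta_\nu(z)=0$ for all $\nu\in\cV$, then $z$ is a $\varphi$-relation.
\end{prop}

\begin{proof}
Identify $M$ and $N$ with $\Z^d$, with the Euclidean norm. Choose $c_0$ with $\varphi(\rho)\leq c_0|\rho|$ for all $\rho$. Below, $c_1$ and $c_2$ depend only on $d$, and $n\neq p$ is a prime that is large in terms of $c_0$ and $d$.

Let $H\subset T[n]$ be a subgroup of order $n^{d-1}$. The character lattice $M_H$ of $T/H$ contains $nM$ and has index $n^{d-1}$ in $M$. By Minkowski's theorem, a shortest nonzero vector $\nu\in M_H$ satisfies
\[
 |\nu|\leq c_1n^{1-1/d}<n .
\]
If $\nu=j\nu'$ with $\nu'\in M$ and $j>1$, then $j$ is prime to $n$. Hence $\nu'\in M_H$, contrary to minimality. So $\nu$ is primitive in $M$, and $M_H=\Z\nu+nM$.

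The lattice $\nu^\perp\subset N$ has covolume $|\nu|$. By Hermite's inequality, it has a basis $\rho_1,\dots,\rho_{d-1}$ with $\prod|\rho_i|\leq c_2|\nu|$. As all $|\rho_i|\geq1$, we get
\[
 c_0|\rho_i|\leq c_0c_1c_2\,n^{1-1/d}\leq n .
\]
Choose $\rho_0$ with $\pair\nu{\rho_0}=1$, and let $\nu,\mu_1,\dots,\mu_{d-1}$ be the basis of $M$ dual to $\rho_0,\dots,\rho_{d-1}$. For $m\geq c_0|\rho_0|$,
\begin{equation}\label{eq:thin}
 \varphi(\rho)\leq m|\pair\nu\rho|+\sum_i|\pair{n\mu_i}\rho|\qquad(\rho\in N).
\end{equation}

The \'etale isogeny
\[
 \pi=(x^\nu,x^{n\mu_1},\dots,x^{n\mu_{d-1}})\colon T\to\Gm\times\Gm^{d-1}
\]
has kernel $H$, and \eqref{eq:thin} says that $\varphi\leq\varphi_m\circ\pi$. Therefore $\pi^*$ sends $\varphi_m$-relations to $\varphi$-relations. Indeed, pull a curve back along $\pi$ and compactify its components. At a point $y'$ over $y$, both $v_{y'}(f-1)$ and $\pi(\rho_{y'})$ are obtained from $v_y(f-1)$ and $\rho_y$ by multiplying by the ramification index.

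Take $\cV$ to contain $\pm\nu$ for every $H$, and take $m$ large enough for every $H$. Let $z$ be as in the statement. Proposition~\ref{prop:one} applies to $\pi_*z$. Hence
\[
 [H]*z=\pi^*\pi_*z
\]
is a $\varphi$-relation. So is $[T[n]]*z$, because $[T[n]]$ is a multiple of $[H]$ for the product $*$.

There are $(n^d-1)/(n-1)$ subgroups $H$. Each nontrivial geometric point of $T[n]$ lies in $(n^{d-1}-1)/(n-1)$ of them. Thus
\[
 n^{d-1}[1]=\sum_H[H]-\frac{n^{d-1}-1}{n-1}[T[n]],
\]
and $n^{d-1}z$ is a $\varphi$-relation. Enlarging $\cV$ and $m$ to accommodate a second prime $n$ completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
The morphism
\[
 \Theta\colon\hN(X,D)\to\bigoplus_{S\subset[d]}\cK_{|S|}\oplus\bigoplus_\nu\cW_\nu
\]
is an isomorphism. The same formula computes $\CH_0(X_F|D_F)$ for every field $F$.
\end{thm}

\begin{proof}
Choose $\cV$ and $m$ as in Proposition~\ref{prop:complete}. Enlarge them so that $\cV$ contains all primitive vectors of $P$, and so that $m\geq\ell(\nu)$ for all $\nu$.

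Since $\tau$ is surjective, Proposition~\ref{prop:pure}(1) shows that $\Theta$ is surjective on $F$. Suppose that $\Theta(z)=0$. By Proposition~\ref{prop:pure}(2), for each $\nu\in\cV$ there is a $\nu$-pure $\varphi$-relation $z_\nu$ with $\theta_\nu(z_\nu)=\theta_\nu(z)$ at level $m$. By Proposition~\ref{prop:complete}, $z-\sum z_\nu$ is a $\varphi$-relation, and hence so is $z$. By (F2), $\Theta$ is an isomorphism of sheaves.

For the last assertion, take $k$ to be the prime field and pass to the limit over finitely generated subfields.
\end{proof}

\begin{cor}\label{cor:fourier}
For every reciprocity sheaf $\cF$,
\[
 \cF(T)\simeq\bigoplus_{S\subset[d]}\Hom(\cK_{|S|},\cF)\ \oplus
 \bigoplus_{\nu\ \mathrm{primitive}}\ \bigoplus_{S\subset[d-1]}\varinjlim_m\Hom(\W_m\Omega^{|S|},\cF).
\]
\end{cor}

\begin{proof}
The multiples of $D$ are cofinal among the moduli of $T$. So $\cF(T)$ is the colimit of the groups $\Hom(\hN(X,nD),\cF)$.

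Fix the $\mu_i$ for each $\nu$, and consider the sheaves $\bigoplus_S\cK_{|S|}\oplus\bigoplus_{\nu\in\cV}\cE_m$. For large $n$, Theorem~\ref{thm:main} shows that such a sheaf is a quotient of $\hN(X,nD)$ through $\tau$ and the $\theta_\nu$. Conversely, for fixed $n$ and large $\cV$ and $m$, it surjects onto $\hN(X,nD)$. These maps are compatible with the surjections from $\Z_{\mathrm{tr}}(T)$, so the two pro-systems are isomorphic.
\end{proof}

\section{Tensor products and Hochschild homology}

\subsection{Tensor products of Witt vectors}
We use the notation of Theorem~\ref{thm:B}, and put
\[
 \cA=\hN\bigl(\W^\#_{m_1-1}\otimes\cdots\otimes\W^\#_{m_r-1}\otimes(\Gm^\#)^{\otimes s}\bigr).
\]

\begin{thm}\label{thm:tensor}
The maps $\theta_\nu$ identify $\cA$ with \eqref{eq:tensor}. If all $m_i$ are nonzero in $k$, then
$\cA\simeq\bigoplus_\nu\bigoplus_q(\W_{\ell'}\Omega^{s+q})^{\oplus\binom{r-1}q}$.
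\end{thm}

\begin{proof}
Let $x_1,\dots,x_r,y_1,\dots,y_s$ be the coordinates of $T=\Gm^{r+s}$. Let $\cA'$ be the quotient of
\[
 \hN\Bigl(\bigotimes_i(\bP^1,m_i\infty)\otimes(\bP^1,0+\infty)^{\otimes s}\Bigr)
\]
by the cycles on the hyperplanes $x_i=0$. Since $h_0^{\overline\square}$ is monoidal \cite[Remark~3.8 and Lemma~3.9]{RSY22}, $\cA$ is the quotient of $\cA'$ by the cycles on the divisors $y_j=1$.

Write $a^\pm=\max(\pm a,0)$ and put
\[
 \psi(a)=\sum_{i\leq r}m_ia_i^++\sum_{i>r}|a_i|,\qquad\varphi(a)=\psi(a)+\sum_{i\leq r}a_i^- .
\]
The group $\cA'(F)$ is generated by $Z_0(T_F)$. Its relations are the parts in $T$ of the cycles $\gamma_*\dv(f)$ with $v_y(f-1)\geq\psi(\rho_y)$ whenever $\psi(\rho_y)>0$. Hence $\cA'$ is a quotient of $\hN(X,D)$, where $X=(\bP^1)^{r+s}$ and $D$ corresponds to $\varphi$. Here
\[
 P=\prod_i[-1,m_i]\times[-1,1]^s .
\]
If $\nu$ has a negative coordinate, or a nonzero coordinate among the last $s$, then $\ell=\eps=1$ and $\cW_\nu=0$. So we need only consider $\nu\in\Z^r_{\geq0}$.

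Suppose that all $\nu_i>0$. We have $\pair{\ell\nu}\rho\leq\psi(\rho)\leq\varphi(\rho)$. For either $\psi$ or $\varphi$, equality with $\pair{\ell\nu}\rho$ holds exactly on the cone spanned by the coordinate vectors indexed by $I$. So $\ell$ and $\eps$ are as in Theorem~\ref{thm:B}, and the integer $b$ of Theorem~\ref{thm:A} exceeds that of Theorem~\ref{thm:B} by $s$. If $\rho_y\neq0$ and $\psi(\rho_y)=0$, then $x^\nu$ vanishes at $y$, which Lemma~\ref{lem:recip} permits. The proof of Proposition~\ref{prop:modulus} therefore shows that $\theta_\nu$ factors through $\cA'$.

We show that the other summands map to zero in $\cA'$. Let $n>\max m_i$ be an odd prime different from $p$, and let $H_i$ be the $n$-torsion of the $i$-th factor of $T$, where $i\leq r$. The function $1-\lambda^{-n}$ on translates of this factor shows that $[H_i]*z=0$ in $\cA'(F)$ for all $z$. On the other hand, $[H_i]*$ acts as $n$ on $\cW_\nu$ when $\nu_i=0$, by Lemma~\ref{lem:avg}. It also acts as $n$ on the Milnor $K$-summands, because $(\lambda^n-1)/(\lambda-1)^n$ equals $1$ at $0$ and $\infty$. Using two primes $n$, we conclude that
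\[
 \cA'\simeq\bigoplus_{\nu_1,\dots,\nu_r>0}\cW_\nu .
\]

Choose the $\mu_i$ to consist of $y_1,\dots,y_s$ and $r-1$ characters in the $x_i$. This is compatible with \eqref{eq:adapted}. The idempotent that sets $y_j=1$ kills the components involving $\dlog y_j$ and fixes the others. So $\cA$ is the sum of the components involving every $\dlog y_j$, which is \eqref{eq:tensor}.

Finally, suppose that all $m_i$ are nonzero in $k$. If $I=\varnothing$, then $\eps=0$, $b=r-1$ and $\ell'=\ell$. If $I\neq\varnothing$, then $\eps=1$, $\ell'=\ell-1$, and $\ell$ is invertible in $k$. In that case $\ell\{1-ct^\ell,t\}=-\{1-ct^\ell,c\}$ shows that $\W_\ell\Omega^q/V_\ell\Omega^q=\W_{\ell-1}\Omega^q$.
\end{proof}

\begin{cor}
In characteristic two, $\hN((\Ga^\#)^{\otimes r}\otimes(\Gm^\#)^{\otimes s})$ is isomorphic to
\[
 \W_2\Omega^s/V_2\Omega^s\ \oplus\ \bigoplus_{q=1}^{r-1}(\Omega^{s+q})^{\oplus\binom{r-1}q}\ \oplus\
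 \bigoplus_{i=1}^{r-1}\bigoplus_{q=0}^{r-1-i}(\Omega^{s+q})^{\oplus\binom ri\binom{r-1-i}q}.
\]
\end{cor}

\begin{proof}
The vector $(1,\dots,1)$ has $(\ell,\eps,b)=(2,1,0)$. A vector with exactly $i$ coordinates equal to $2$, where $0<i<r$, has $(\ell,\eps,b)=(1,0,r-1-i)$.
\end{proof}

\subsection{Hochschild homology}
Multiplication on $\mathbb A^1$ makes $\W^\#_{m-1}$ a commutative algebra with unit in the category of cube-invariant objects. Following \cite[Section~4]{HS26}, let $\mathrm{HH}^{(s)}_n(\W^\#_{m-1})$ be the homology of the Hochschild complex with terms $(\W^\#_{m-1})^{\otimes(n+1)}\otimes(\Gm^\#)^{\otimes s}$. We omit the superscript when $s=0$.

\begin{thm}\label{thm:HH}
For $m\geq2$ and $s\geq0$,
\[
 \hN\bigl(\mathrm{HH}^{(s)}_n(\W^\#_{m-1})\bigr)\simeq\mathcal M_n:=
 \begin{cases}\W_m\Omega^s/V_m\Omega^s,&n=0,\\ \W_{m-1}\Omega^{n+s},&n\geq1.\end{cases}
\]
For $s=0$, this is $\W_{m-1}\Omega^n$ for every $n\geq0$.
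\end{thm}

\begin{proof}
The functor $\hN$ is exact on cube-invariant objects \cite[Section~3.11]{RSY22}. So we may apply it termwise. By Theorem~\ref{thm:tensor}, the term of degree $n$ becomes a sum $\bigoplus\cA_\nu$ over primitive vectors $\nu=(\nu_0,\dots,\nu_n)$ with $1\leq\nu_i\leq m$.

The face $d_j$ multiplies two cyclically adjacent coordinates. On characters, pullback by $d_j$ repeats an entry. By Proposition~\ref{prop:pure}(1), sections of $\cA_\nu$ over $F$ are represented by $\nu$-pure cycles. It follows that $d_j$ kills $\cA_\nu$ unless the two corresponding entries of $\nu$ are equal. If they are equal, $d_j$ maps $\cA_\nu$ to the summand obtained by deleting the repetition. Thus the complex is the direct sum of the part with $\nu=(1,\dots,1)$ and the part with $\nu$ nonconstant.

The second part is contractible. For nonconstant $\nu$, let $i$ be the least index with $\nu_i\neq\nu_0$, and let $\nu^+$ be obtained by repeating $\nu_i$. Let $\sigma_i$ insert the unit in position $i$, and put
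\[
 h=(-1)^i\,\mathrm{pr}_{\nu^+}\circ\sigma_i\quad\text{on }\cA_\nu .
\]
For a given face, each summand receives a map from at most one summand. Hence the usual identities between the $d_j$ and $\sigma_i$ remain valid after the projections. The face $d_{i-1}$ vanishes on both $\cA_\nu$ and $\cA_{\nu^+}$. The face $d_i$ contributes the identity to $\partial h$. The remaining terms of $\partial h+h\partial$ cancel in pairs, by
\[
 d_j\sigma_i=\sigma_{i-1}d_j\quad(j\leq i-2),\qquad d_j\sigma_i=\sigma_id_{j-1}\quad(j>i).
\]
For the last face, note that $\nu_n=\nu_0$ forces $n>i$. So $\partial h+h\partial=\mathrm{id}$.

For $\nu=(1,\dots,1)$ we have $(\ell,\eps,b)=(m,1,0)$. The summand is $\bigoplus_{S\subset[n]}\mathcal M_{|S|}$, with components
\[
 [x_0\cdots x_n]\prod_{i\in S}\dlog x_i\prod_j\dlog y_j .
\]
Put $B=\Z[\epsilon]/(\epsilon^2)$. Identify $S$ with the tensor in $B^{\otimes n}$ that has $\epsilon$ in the positions of $S$ and $1$ elsewhere. Since $\dlog(x_ix_{i+1})=\dlog x_i+\dlog x_{i+1}$, the faces are those of the Hochschild complex of $B$ with coefficients on which $\epsilon$ acts as zero. This is the same identification as in \cite[Proposition~4.2]{HS26}.

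The complex is the sum over $q$ of its parts of degree $q$ in $\epsilon$, and the $q$-th part has coefficients $\mathcal M_q$. Its normalization is $\mathcal M_q$ placed in degree $q$ (see \cite[Lemma~4.1]{HS26}). This proves the theorem.
\end{proof}

\appendix
\section{Traces and norms}\label{app}

Let $E/F$ be a finite extension. By Lemma~\ref{lem:norm} and the projection formula for $\{t\}$, the norm $\Nm_{E(t)/F(t)}$ preserves every $U^j$. It therefore induces a map $\W_\ell\Omega^q_E\to\W_\ell\Omega^q_F$. We show that this map is $\Tr_{E/F}$.

Both maps are transitive in towers. If $E/F$ is separable, both become the sum over the conjugates after passing to a Galois closure, and restriction to the Galois closure is injective. So we may assume that $E=F(\vartheta)$ is purely inseparable of degree $p$.

Both maps commute with $\d$, are linear over $\W_\ell\Omega_F^\bullet$, agree in degree $0$, and send $\dlog\vartheta$ to $\dlog\Nm_{E/F}(\vartheta)$. For the trace, these are standard properties; see \cite{Rul07}, \cite[Appendix~B]{KSY16} and \cite[Section~11]{BRS22}. For the norm, the linearity needed here is the projection formula for the symbols $\{w\}$ with $w\in1+tF[t]$, for $\{t\}$, and for $\{u\}$ with $u\in F^\times$.

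The group $\Omega_E^\bullet$ is generated by the forms $c\vartheta^i$ and $c\vartheta^i\dlog\vartheta$, with $c\in F^\times$ and $0\leq i<p$, multiplied by products of forms $\dlog u$ with $u\in F^\times$. By induction along the filtration $U^j$, the group $U^1/U^{\ell+1}$ for $E(t)$ is therefore generated by
\[
 \{1-c\vartheta^it^j\}\quad\text{and}\quad\{1-c\vartheta^it^j,\vartheta\},
\]
multiplied by symbols with entries in $F^\times\cup\{t\}$. The two maps agree on the first kind, and on the second kind when $i=0$. For $0<i<p$, the relation
\[
 i\{1-c\vartheta^it^j,\vartheta\}=-\{1-c\vartheta^it^j,ct^j\}
\]
reduces the second kind to the first.

\end{document}
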